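\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\PD{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\CCO{\textnormal{cc}_0\,}
\def\HN{h_{\mathbf{1}_N}}

\newtheoremstyle{remarkstyle}{}{}{}{}{\bf}{.}{ }{}

\newtheorem{THE}{Theorem}[section]
\newtheorem{LEM}[THE]{Lemma}
\newtheorem{PRO}[THE]{Proposition}
\newtheorem{COR}[THE]{Corollary}
\newtheorem{OBS}[THE]{Observation}

\theoremstyle{remarkstyle}
\newtheorem{RM}[THE]{Remark}
\newtheorem*{DEF}{Definition}
\newtheorem*{AS}{Assumption}

\begin{document}

\title{The $*$-product of arbitrary domains in $\CC^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hadamard product, analytic continuation, Runge domains, Riemann domains, periods}
\subjclass[2020]{Primary: 32A05, 32D15; Secondary: 32D26, 32E30}

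\begin{abstract}
For every $N$ and any two domains $0\in D,G\subset\CC^N$ we determine the maximal Riemann domain to which all Hadamard products of functions holomorphic on $D$ and on $G$ extend. It is built from homology classes in the fibres of coordinate-wise multiplication. If one of the domains is Runge, we obtain a formula for the domain $D*G\subset\CC^N$. Earlier formulas, due to Zaj\k{a}c, required linear convexity of both factors, or of one factor when $N=2$. We also describe, in all dimensions, the $*$-product of a Runge domain with the function $(1-z_1-\ldots-z_N)^{-N}$, which answers a question left open by Zaj\k{a}c.
\end{abstract}

\maketitle

\section{Introduction}

Write $\OO_0$ for the space of convergent power series in $N$ complex variables. Given a domain $0\in D\subset\CC^N$, let $\OO_{0,D}$ consist of those series which extend to elements of the Fr\'echet space $\OO(D)$. The Hadamard product of $f=\sum f_\alpha z^\alpha$ and $g=\sum g_\alpha z^\alpha$ is the series
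$$(f*g)(z):=\sum_{\alpha\in\NN^N}f_\alpha g_\alpha z^\alpha.$$
The basic problem is to find how far all the products $f*g$, with $f\in\OO_{0,D}$ and $g\in\OO_{0,G}$, can be continued. For $N=1$ this is the subject of the Hadamard multiplication theorem (see \cite{hadamard}, \cite{muller}, \cite{grosseerdmann}, and \cite{dubussy} for a homological treatment). Continuation theorems for various multidimensional versions of the product can be found in \cite{aizenbergleinartas}, \cite{elin}, \cite{leinartas86} and \cite{leinartas89}. Coefficient multipliers on Runge domains were represented by analytic functionals in \cite{trybula}.

Zaj\k{a}c proved in \cite[Proposition 4.1]{zajac1} that, when $D$ or $G$ is Runge, there is a largest domain in $\CC^N$ to which all these products extend. It is denoted by $D*G$. In the same way, a germ $\tau\in\OO_0$ and a Runge domain $G$ determine the largest domain $\tau*G$ to which all $\tau*g$, $g\in\OO_{0,G}$, extend. In \cite{zajac1} he computed $D*G$ when both factors lie in the class $\mathcal{D}_N$ of increasing unions of bounded, smooth, linearly convex domains. In \cite[Theorem 3.4]{zajac2} he showed that for $D\in\mathcal{D}_N$ and $G$ Runge
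\begin{equation}\label{eq_zajac}
D*G=\CCO\lbrace z\in\CC^N: zD^*\subset \HN*G\rbrace.
\end{equation}
Here $\CCO$ is the connected component of the origin, $D^*$ is the set of all $\xi$ for which the equation $\sum\xi_jz_j=1$ has no solution in $D$, and $\HN(z)=(1-z_1-\ldots-z_N)^{-N}$. He described $\HN*G$ for $N=2$ in \cite[Theorem 4.1]{zajac2} and left the case $N\geq3$ open.

We solve the continuation problem with no assumption on the dimension or on the domains. In general the answer is a many-sheeted Riemann domain. It is constructed in Theorem \ref{th_main}, and Corollary \ref{cor_generic} shows that it is the domain of existence of a generic product $f*g$. When one factor is Runge and the other is arbitrary, which is the full range in which $D*G$ was defined, Theorem \ref{th_one_runge} gives a formula for $D*G$. For two Runge domains it reads
$$D*G=\CCO\bigl\lbrace z\in\CC^N:\lbrace\zeta\in D\cap\CC_*^N: z/\zeta\in G\rbrace\text{ is essential}\bigr\rbrace.$$
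An open subset of $\CC_*^n$, where $\CC_*=\CC\setminus\{0\}$, is called essential if it contains an $n$-cycle which is not homologous to zero in $\CC_*^n$. Finally, Theorem \ref{th_h} describes $\HN*G$ in similar terms for every $N$. Thus \eqref{eq_zajac} also becomes explicit in all dimensions.

Continuing an integral by moving its cycle is a classical method, going back in this context to \cite{hadamard}; see \cite{pochekutov} for a recent application in several variables. Our main concern is the converse statement, that every simultaneous continuation of the products comes from cycles. The closest result of this kind that we know is due to Nikolaev \cite[Theorem 3.3]{nikolaev}. For the additive convolution $\int_0^zf(u)g(z-u)du$ in one variable, he identifies the maximal Riemann surface with a space of fibrewise homology classes. Like him, we pass from products $f(u)g(v)$ to all holomorphic functions on the product space, and we detect homology classes by periods. In our setting the fibres have dimension $N$ and degenerate over the coordinate hyperplanes, and we obtain the cycles from a system of differential equations satisfied by the Hadamard product. Theorem \ref{th_h} requires a further argument, since there one of the factors is a single function.

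\section{Preliminaries}\label{sect_preliminaries}

The unit disc and the unit circle are denoted by $\DD$ and $\TT$, and $\PD_N(a,r)$ is the open polydisc with centre $a$ and radius $r$. We let $0\in\NN$. Products, quotients and exponentials of vectors are taken coordinate-wise. We put $\theta_j:=z_j\,\partial/\partial z_j$ and $\|f\|_A:=\sup_A|f|$. An open subset of $\CC^N$ is \emph{Runge} if it is pseudoconvex and polynomials are dense in its space of holomorphic functions. Chains are finite combinations of smooth simplices, and all homology and cohomology groups have complex coefficients.

\subsection{Riemann domains and Stein manifolds}

A \emph{Riemann domain} is a connected Hausdorff complex manifold $X$ with a locally biholomorphic map $p:X\to\CC^N$ and a base point $x_0\in p^{-1}(0)$. Germs at $x_0$ are identified with elements of $\OO_0$. A \emph{morphism} of Riemann domains is a continuous map which respects the projections and the base points. There is at most one morphism between two given Riemann domains. We write $X_*:=p^{-1}(\CC_*^N)$, and similarly $A_*:=A\cap\CC_*^N$ for $A\subset\CC^N$.

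The envelope of holomorphy of a domain $0\in D\subset\CC^N$ is a Stein Riemann domain, and the germs which extend to it are exactly the elements of $\OO_{0,D}$. We refer to \cite{hormander} for this and for (S1) and (S2) below, and to \cite{grothendieck55} for (S3).

\begin{itemize}
\item[(S1)] Let $F$ be the common zero set of holomorphic functions $\psi_1,\ldots,\psi_k$ on a Stein manifold $W$, and let their differentials be independent along $F$. Then the restriction $\OO(W)\to\OO(F)$ is an open surjection with kernel $\sum\psi_j\OO(W)$.
\item[(S2)] Each compact subset of a Stein manifold $Z$ lies in a Stein open set $W\subset\subset Z$ such that $\OO(Z)$ is dense in $\OO(W)$.
\item[(S3)] For complex manifolds $X$ and $Y$, the functions $(f\otimes g)(x,y)=f(x)g(y)$ span a dense subspace of $\OO(X\times Y)$. Every separately continuous bilinear map from $\OO(X)\times\OO(Y)$ to a Fr\'echet space is induced by a continuous linear map on $\OO(X\times Y)$.
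\item[(S4)] If $R$ is a Riemann domain, then $R_*$ is connected, and restriction is a topological isomorphism of $\OO(R)$ onto a closed subspace of $\OO(R_*)$.
\end{itemize}
The last assertion follows from the maximum principle, applied to small polydiscs with distinguished boundary in $R_*$.

\subsection{Periods of holomorphic forms}

Let $M$ be a Stein manifold of pure dimension $n$, possibly disconnected, and let $\mathcal{A}^k(M)$ be the Fr\'echet space of holomorphic $k$-forms on $M$. By a theorem of Serre \cite{serre}, the complex $(\mathcal{A}^\bullet(M),d)$ computes the de Rham cohomology of $M$. In particular, $H^k(M)=0$ for $k>n$.

\begin{LEM}\label{lem_periods}
Integration identifies $H_n(M)$ with the space of continuous linear functionals on $\mathcal{A}^n(M)$ which vanish on $d\mathcal{A}^{n-1}(M)$.
\end{LEM}

\begin{proof}
Choose a basis $(\gamma_i)_{i\in I}$ of $H_n(M)$. The set $I$ is at most countable, so the product $\CC^I$ is a Fr\'echet space. By the theorems of Serre and de Rham, the continuous map
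$$\mathcal{A}^n(M)\ni\eta\mapsto\Bigl(\int_{\gamma_i}\eta\Bigr)_{i\in I}\in\CC^I$$
is surjective and has kernel $d\mathcal{A}^{n-1}(M)$. It is therefore open, and the functionals in question correspond to continuous functionals on $\CC^I$. These are the finite linear combinations of the coordinates.
\end{proof}

\begin{DEF}
On $\CC_*^n$ consider the form
$$\omega_n:=\frac{1}{(2\pi i)^n}\frac{d\zeta_1}{\zeta_1}\wedge\ldots\wedge\frac{d\zeta_n}{\zeta_n}.$$
An open set $U\subset\CC_*^n$ is \emph{essential} if it contains an $n$-cycle $\gamma$ with $\int_\gamma\omega_n=1$, that is, a cycle homologous to $\TT^n$ in $\CC_*^n$. Equivalently, $\omega_n$ is not exact on $U$.
\end{DEF}

For $n=1$ this means that $U$ separates $0$ from $\infty$. For $n=0$ the space $\CC_*^n$ is a point, and the condition means that $U\neq\varnothing$.

\subsection{Meromorphic primitives}

The next lemma is needed only in Section \ref{sect_h}. Let $V\subset\CC^n$ be an analytic set such that $V_*$ is non-singular and dense in $V$, and let $O$ be open in $V$. A holomorphic form on $O_*$ will be called \emph{meromorphic on $O$} if, near each point of $O$, it is the restriction of $(v_1\cdots v_n)^{-m}\eta$ for some $m\in\NN$ and some holomorphic form $\eta$ on an open subset of $\CC^n$. Grothendieck's comparison theorem \cite[Theorem 2]{grothendieck66} states that the inclusion of the complex of sheaves of meromorphic forms into the direct image on $V$ of the smooth de Rham complex of $V_*$ induces isomorphisms of cohomology sheaves.

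\begin{LEM}\label{lem_grothendieck}
Let $K\subset O$ be compact and polynomially convex. If a form is meromorphic on $O$ and exact on $O_*$, then it has a meromorphic primitive on a neighbourhood of $K$ in $V$.
\end{LEM}

\begin{proof}
The sheaves of meromorphic forms are direct limits of coherent sheaves. The set $K$ has a basis of Stein neighbourhoods, and cohomology on a compact set commutes with direct limits. Hence these sheaves are acyclic on $K$, by Cartan's Theorem B. The direct images of the sheaves of smooth forms are fine, so they are acyclic on $K$ as well. The inclusion therefore induces an isomorphism between the cohomology groups of the two complexes of sections over $K$. Since a section over $K$ is a germ of a section over a neighbourhood of $K$, the lemma follows.
\end{proof}

\section{Description of the maximal domain for arbitrary factors}\label{sect_general}

Replacing $D$ and $G$ by their envelopes of holomorphy does not change the family of products $f*g$. The following setting thus covers all pairs of domains.

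\begin{AS}
In this section $N\geq1$, and $(X,p,x_0)$ and $(Y,q,y_0)$ are Stein Riemann domains over $\CC^N$.
\end{AS}

On $Z:=X\times Y$ we have the local coordinates $u:=p(x)$, $v:=q(y)$ and the vector fields
$$\theta_j^u:=u_j\frac{\partial}{\partial u_j},\qquad\theta_j^v:=v_j\frac{\partial}{\partial v_j},\qquad\delta_j:=\theta_j^u-\theta_j^v.$$
Put $\omega:=u^*\omega_N$ and
$$F_z:=\lbrace(x,y)\in Z:p(x)q(y)=z\rbrace,\qquad z\in\CC^N.$$
The part of $F_z$ lying in $X_*\times Y$ is a manifold with local coordinates $u$. It is all of $F_z$ when $z\in\CC_*^N$. The fields $\delta_j$ are tangent to this manifold, and in the coordinates $u$ they become $u_j\,\partial/\partial u_j$. Consequently, on any open subset of it,
\begin{equation}\label{eq_exact}
d\mathcal{A}^{N-1}=\Bigl\lbrace\sum_{j=1}^N(\delta_j\psi_j)\,\omega:\ \psi_1,\ldots,\psi_N\text{ holomorphic}\Bigr\rbrace.
\end{equation}

To move cycles between fibres, let $\phi_\lambda(x,y):=(x,y')$, where $y'$ is the point near $y$ with $q(y')=e^\lambda q(y)$. On a neighbourhood of a given compact subset of $Z$ this is defined for all small $\lambda\in\CC^N$, and it is holomorphic in $(\lambda,x,y)$. The map $\phi_\lambda$ sends points of $F_a$ to $F_{e^\lambda a}$, preserves $\omega$, and satisfies $\partial_{\lambda_j}(\Phi\circ\phi_\lambda)=(\theta_j^v\Phi)\circ\phi_\lambda$.

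\begin{DEF}
A \emph{flat family} over an open set $U\subset\CC^N$ is a choice of classes $\sigma(z)\in H_N(F_z)$, $z\in U_*$, with the following two properties.
\begin{itemize}
\item[(F1)] If $a\in U_*$ and a cycle $\gamma$ represents $\sigma(a)$, then $\phi_\lambda\gamma$ represents $\sigma(e^\lambda a)$ for all small $\lambda$.
\item[(F2)] Every point of $U$ has a neighbourhood $B\subset U$ such that the classes $\sigma(z)$, $z\in B_*$, have representatives in one compact subset of $Z$.
\end{itemize}
\end{DEF}

It is enough to verify (F1) for one representative $\gamma$. At points of $U_*$ condition (F2) follows from (F1), so it matters only along the coordinate hyperplanes.

Flat families form a sheaf on $\CC^N$. We give the set of their germs the usual topology, in which the germs of one family at the points of an open set form a basic open set. The projection $\rho$ of this space to $\CC^N$ is a local homeomorphism.

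Take $r>0$ so small that neighbourhoods of $x_0$ and $y_0$ can be identified with $\PD_N(0,2r)$. The tori $\lbrace(\zeta,z/\zeta):\zeta\in r\TT^N\rbrace$ define a flat family $\sigma_0$ over $\PD_N(0,r^2)$. Termwise integration gives the classical formula
\begin{equation}\label{eq_classical}
(f*g)(z)=\int_{\sigma_0(z)}(f\otimes g)\,\omega,\qquad f\in\OO(X),\ g\in\OO(Y).
\end{equation}

\begin{DEF}
Let $X\circledast Y$ be the connected component, in the space of germs of flat families, of the germ of $\sigma_0$ at $0$. We take this germ as the base point and $\rho$ as the projection.
\end{DEF}

\begin{THE}\label{th_main}
The space $X\circledast Y$ is a Riemann domain, and every product $f*g$, with $f\in\OO(X)$ and $g\in\OO(Y)$, extends holomorphically to it. The value of the extension at the germ of $\sigma$ at $z\in\CC_*^N$ is $\int_{\sigma(z)}(f\otimes g)\,\omega$. Moreover, all these products extend to a Riemann domain $R$ if and only if there is a morphism $R\to X\circledast Y$.
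\end{THE}

The proof rests on a characterization of flat families by differential equations. We first treat a single fibre.

\begin{LEM}\label{lem_fibre}
Let $W\subset Z$ be a Stein open set and let $z\in\CC^N$ be such that $F_z\cap W\subset X_*\times Y$. Suppose that a continuous linear functional $L$ on $\OO(W)$ satisfies
\begin{equation}\label{eq_fibre}
L\bigl((u_jv_j-z_j)\Phi\bigr)=0,\qquad L(\delta_j\Phi)=0
\end{equation}
for all $j$ and $\Phi$. Then there is an $N$-cycle $\gamma$ in $F_z\cap W$ such that $L(\Phi)=\int_\gamma\Phi\,\omega$ for all $\Phi\in\OO(W)$.
\end{LEM}

\begin{proof}
The functions $u_jv_j-z_j$ have independent differentials along $F:=F_z\cap W$. By (S1) and the first equation, $L$ factors through a continuous functional on $\OO(F)$. Multiplication by $\omega$ identifies $\OO(F)$ with $\mathcal{A}^N(F)$. By \eqref{eq_exact}, (S1) and the second equation, the resulting functional vanishes on $d\mathcal{A}^{N-1}(F)$. As $F$ is Stein, Lemma \ref{lem_periods} applies.
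\end{proof}

\begin{OBS}\label{obs_unique}
Let $z\in\CC_*^N$ and let $W\subset Z$ be a Stein open set with $\OO(Z)$ dense in $\OO(W)$, for instance $W=Z$. If two $N$-cycles in $F_z\cap W$ give the same integral of $\Phi\,\omega$ for each $\Phi\in\OO(Z)$, then they are homologous in $F_z\cap W$.
\end{OBS}

\begin{proof}
By (S1) these forms are dense in $\mathcal{A}^N(F_z\cap W)$. Now use Lemma \ref{lem_periods}.
\end{proof}

\begin{PRO}\label{pro_bijection}
Let $U\subset\CC^N$ be open. If $\sigma$ is a flat family over $U$ and $\Phi\in\OO(Z)$, then the function
$$(P_\sigma\Phi)(z):=\int_{\sigma(z)}\Phi\,\omega,\qquad z\in U_*,$$
extends holomorphically to $U$. The assignment $\sigma\mapsto P_\sigma$ is a bijection between flat families over $U$ and continuous linear operators $P:\OO(Z)\to\OO(U)$ such that, for all $j$ and $\Phi$,
\begin{equation}\label{eq_system}
P(u_jv_j\Phi)=z_jP\Phi,\qquad P(\theta_j^u\Phi)=P(\theta_j^v\Phi)=\theta_jP\Phi.
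\end{equation}
\end{PRO}

\begin{proof}
\textsc{Step 1:} We examine $P_\sigma$ on $U_*$.

\smallskip
Let $\gamma$ represent $\sigma(a)$, where $a\in U_*$. By (F1), for small $\lambda$,
$$(P_\sigma\Phi)(e^\lambda a)=\int_\gamma(\Phi\circ\phi_\lambda)\,\omega.$$
Hence $P_\sigma$ is a continuous operator into $\OO(U_*)$, and $\theta_jP_\sigma\Phi=P_\sigma(\theta_j^v\Phi)$. We have $P_\sigma(\delta_j\Phi)=0$ by \eqref{eq_exact}, and $u_jv_j=z_j$ on $F_z$. Thus \eqref{eq_system} holds on $U_*$. Note for later use that this step works equally well with $\OO(X_*\times Y)$ in place of $\OO(Z)$.

\smallskip
\textsc{Step 2:} We extend $P_\sigma\Phi$ to $U$.

\smallskip
Analytic sets of codimension two are removable. So it suffices to work near a point of $U$ with exactly one vanishing coordinate, say the first. Choose around it a polydisc $\Delta\times B'$ as in (F2), with $\Delta\subset\CC$ and $B'\subset\CC_*^{N-1}$. Let $W$ be given by (S2) for the compact set from (F2), and fix $z'=(z_2,\ldots,z_N)\in B'$. We claim that the function $t\mapsto(P_\sigma\Phi)(t,z')$ has residue zero at $t=0$.

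The set $M:=\lbrace u_jv_j=z_j\text{ for }j\geq2\rbrace\subset Z$ is a Stein manifold of dimension $N+1$, with local coordinates $v_1,u_1,\ldots,u_N$. Put $s:=u_1v_1$. Since $ds\wedge du_1/u_1=dv_1\wedge du_1$, the form
$$\Theta:=\Phi\,ds\wedge\omega$$
is holomorphic on all of $M$. The set $M_0:=M\cap\lbrace s=0\rbrace$ is the union of the $N$-dimensional Stein manifolds $M\cap\lbrace u_1=0\rbrace$ and $M\cap\lbrace v_1=0\rbrace$, which meet along a Stein manifold of dimension $N-1$. The Mayer--Vietoris sequence gives $H^{N+1}(M_0)=0$. The sheaf cohomology of a closed subset of $M$ is the direct limit of the cohomology of its neighbourhoods (see \cite[Chapter II]{bredon} for both tools). Hence $\Theta$ is exact on a neighbourhood of $M_0$ in $M$. As $W\subset\subset Z$, for small $\epsilon>0$ this neighbourhood contains the Stein manifold
$$M_\epsilon:=M\cap W\cap\lbrace|s|<\epsilon\rbrace.$$
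Therefore $\Theta=d\eta$ on $M_\epsilon$ for a holomorphic $N$-form $\eta$.

For $t\in\Delta$ with $0<|t|<\epsilon$, represent $\sigma(t,z')$ by a cycle $\gamma_t$ in $F_{(t,z')}\cap W$, and set $\psi(t):=\int_{\gamma_t}\eta$. The restriction of $\eta$ to this $N$-dimensional manifold is closed. So, by Observation \ref{obs_unique}, $\psi(t)$ does not depend on the choice of $\gamma_t$. In view of (F1), for small $\lambda\in\CC$ we may compute $\psi(e^\lambda t)$ on the cycle $\phi_{(\lambda,0,\ldots,0)}\gamma_t$. It follows that $\psi$ is holomorphic. Cartan's formula for the Lie derivative along $\theta_1^v$ then gives the Gelfand--Leray identity
$$t\psi'(t)=\int_{\gamma_t}\iota_{\theta_1^v}d\eta=\int_{\gamma_t}s\,\Phi\,\omega=t\,(P_\sigma\Phi)(t,z').$$
Thus $(P_\sigma\Phi)(\cdot,z')$ has a primitive on a punctured disc, which proves the claim.

Applying the claim to $s^k\Phi$, $k\in\NN$, we see that the Laurent expansion of $P_\sigma\Phi$ in the first variable contains no negative powers, for any $z'\in B'$. So $P_\sigma\Phi$ extends to $\Delta\times B'$. The operator $P_\sigma:\OO(Z)\to\OO(U)$ is continuous by (S4), and \eqref{eq_system} holds on $U$ because $U_*$ is dense.

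\smallskip
\textsc{Step 3:} We show that each operator $P$ satisfying \eqref{eq_system} comes from exactly one flat family.

\smallskip
For $z\in U_*$ the functional $L_z(\Phi):=(P\Phi)(z)$ satisfies \eqref{eq_fibre}. By Lemma \ref{lem_fibre} and Observation \ref{obs_unique}, there is a unique class $\sigma(z)\in H_N(F_z)$ such that $L_z(\Phi)=\int_{\sigma(z)}\Phi\,\omega$. It remains to check that $\sigma$ is flat.

Let $\gamma$ represent $\sigma(a)$. The functions
$$\lambda\mapsto\int_{\phi_\lambda\gamma}\Phi\,\omega\qquad\text{and}\qquad\lambda\mapsto(P\Phi)(e^\lambda a)$$
are holomorphic on a polydisc about $0$ which does not depend on $\Phi$. Their derivatives of order $\kappa\in\NN^N$ at $0$ are $L_a((\theta^v)^\kappa\Phi)$ and $(\theta^\kappa P\Phi)(a)$. These agree by \eqref{eq_system}, so the two functions coincide. Observation \ref{obs_unique} now yields (F1).

Let $B\subset\subset U$ be open. There are a compact set $K\subset Z$ and a constant $C$ with $\|P\Phi\|_B\leq C\|\Phi\|_K$ for all $\Phi$. Take $W\supset K$ as in (S2). For $z\in B_*$ the functional $L_z$ extends continuously to $\OO(W)$, and by density the extension still satisfies \eqref{eq_fibre}. Lemma \ref{lem_fibre} represents it by a cycle in $F_z\cap W$, whose class in $F_z$ must be $\sigma(z)$. This proves (F2).
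\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Suppose that two flat families $\sigma$, $\sigma'$ over a polydisc have the same germ at some point. Then $P_\sigma=P_{\sigma'}$ by the identity principle, so $\sigma=\sigma'$. Hence the space of germs is Hausdorff, and $X\circledast Y$ is a Riemann domain.

Assign to the germ of $\sigma$ at $z$ the number $P_\sigma(f\otimes g)(z)$. By Proposition \ref{pro_bijection} this defines a holomorphic function on $X\circledast Y$, and by \eqref{eq_classical} it extends $f*g$. Composing it with a morphism $R\to X\circledast Y$, if there is one, we extend $f*g$ to $R$.

Conversely, assume that all the products extend to $R$. We obtain a bilinear map $\OO(X)\times\OO(Y)\to\OO(R)$. Taylor coefficients at the base point are continuous functionals which determine a function, so this map is separately continuous by the closed graph theorem. By (S3) it induces a continuous operator $P:\OO(Z)\to\OO(R)$. On a fixed small polydisc about the base point, $P$ agrees with $P_{\sigma_0}$ on all $f\otimes g$, and hence on $\OO(Z)$. So \eqref{eq_system} holds there, and by the identity principle it holds throughout $R$.

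Proposition \ref{pro_bijection} now attaches a flat family to each open subset of $R$ on which the projection is injective. By uniqueness these families are compatible, and near the base point we recover $\sigma_0$. Taking germs gives a continuous map from $R$ to the space of germs, which respects the projections and the base points. Since $R$ is connected, its image lies in $X\circledast Y$.
\end{proof}

A category argument shows that the theorem cannot be improved even for a single product.

\begin{COR}\label{cor_generic}
For all pairs $(f,g)$ in a residual subset of $\OO(X)\times\OO(Y)$, the domain of existence of $f*g$ is $X\circledast Y$.
\end{COR}

\begin{proof}
Call $b\in X\circledast Y$ rational if $\rho(b)\in(\mathbb{Q}+i\mathbb{Q})^N$. There are countably many such points. Let $d(b)$ be the supremum of radii of polydiscs centred at $\rho(b)$ over which the germ $b$ extends to a flat family.

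Fix a rational point $b$, a rational number $r>d(b)$ and $m\in\NN$. Consider the pairs $(f,g)$ for which the Taylor series of the extended product at $b$ defines on $\PD_N(\rho(b),r)$ a function bounded by $m$. They form a closed set, by Montel's theorem. If it had an interior point, then by bilinearity the series would converge on this polydisc for all pairs. As in the preceding proof, $b$ would then extend to a flat family over the polydisc, contrary to $r>d(b)$.

Next, fix rational points $b\neq b'$ with $\rho(b)=\rho(b')$. The pairs whose product has the same Taylor series at $b$ and $b'$ form a closed set. Its interior is empty, by bilinearity, (S3) and the injectivity in Proposition \ref{pro_bijection}.

Let $(f,g)$ avoid these countably many nowhere dense sets. The morphism from $X\circledast Y$ to the domain of existence of $f*g$ is injective, since otherwise it would identify two rational points. If its image had a boundary point, then at rational points approaching it $d(b)$ would tend to $0$ while the radius of convergence stayed bounded below. This has been excluded, so the morphism is also surjective.
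\end{proof}

\begin{RM}\label{rm_existence}
For $N\geq2$, a largest domain \emph{in $\CC^N$} to which all the products extend exists if and only if $\rho$ is injective on $X\circledast Y$. Sufficiency follows at once from Theorem \ref{th_main}. Conversely, let $\Omega$ be the largest domain and let $\jmath:\Omega\to X\circledast Y$ be the morphism. By general position, a point $b$ with $\rho(b)\neq0$ can be joined to the base point by a path whose projection is a simple arc. Then $\rho$ is injective on a connected neighbourhood $O$ of this path. So $\rho(O)\subset\Omega$, and $b=\jmath(\rho(b))$ by uniqueness of morphisms. By continuity, $\jmath\circ\rho$ is the identity.
\end{RM}

\begin{RM}
Several sheets do occur. Let $X=Y=\CC^2\setminus\lbrace z_1+z_2=1\rbrace$. By generic topological triviality of algebraic maps \cite[Corollaire 5.1]{verdier}, the map $uv:Z\to\CC^2$ is a locally trivial fibration outside an algebraic curve $\Sigma$ containing the axes. Hence $\sigma_0$ continues along every path in $\CC^2\setminus\Sigma$ which starts near $0$. If $\rho$ were injective, all the products would be single-valued on $\CC^2\setminus\Sigma$. But for $f(z)=(1-z_1-z_2)^{-1}$ we have
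$$(f*f)(z)=\sum_{k,l\in\NN}\binom{k+l}{k}^2z_1^kz_2^l=\bigl((1-z_1-z_2)^2-4z_1z_2\bigr)^{-1/2},$$
and this function has two branches.
\end{RM}

\section{Description of $D*G$ when one of the domains is Runge}\label{sect_runge}

\begin{AS}
In this section $0\in G\subset\CC^N$ is a Runge domain, and $0\in D\subset\CC^N$ is an arbitrary domain with envelope of holomorphy $(X,p,x_0)$.
\end{AS}

Let $\gamma_0\subset X_*$ be the lift of a small torus $r\TT^N$ to a neighbourhood of $x_0$. For $z\in\CC^N$ put
$$A_z:=\lbrace x\in X_*:z/p(x)\in G\rbrace.$$
If $D$ is pseudoconvex, then simply $A_z=\lbrace\zeta\in D_*:z/\zeta\in G\rbrace$.

\begin{THE}\label{th_one_runge}
The projection maps $X\circledast G$ biholomorphically onto $D*G$, and
$$D*G=\CCO\lbrace z\in\CC^N:A_z\text{ contains a cycle homologous to }\gamma_0\text{ in }X_*\rbrace.$$
If $D$ is Runge as well, then
$$D*G=\CCO\lbrace z\in\CC^N:A_z\text{ is essential}\rbrace.$$
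\end{THE}

\begin{proof}
Let $S$ be the set under $\CCO$ in the first formula. It is open because cycles are compact, and it contains $0$ because $A_0=X_*$. Put $\Omega:=\CCO S$ and $R:=X\circledast G$.

\smallskip
\textsc{Step 1:} We show that all the products extend to $\Omega$.

\smallskip
We use approximation, as in the first step of the proof of \cite[Theorem 4.1]{zajac2}. Let $a\in S$ and let $\gamma\subset A_a$ be homologous to $\gamma_0$ in $X_*$. For $f\in\OO(X)$ and a polynomial $g$ we have
$$(f*g)(z)=\int_\gamma f(x)\,g(z/p(x))\,p^*\omega_N,\qquad z\in\CC^N,$$
because this holds for $\gamma_0$ and the integrand is a closed form on $X_*$. For $z$ near $a$ and $x$ in the support of $\gamma$, the points $z/p(x)$ stay in a compact subset of $G$. So, if polynomials $g_\nu$ tend to $g$ in $\OO(G)$, the polynomials $f*g_\nu$ converge locally uniformly on $S$. The Taylor series of their limit at $0$ is $f*g$.

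\smallskip
\textsc{Step 2:} We show that $\rho(R)\subset S$.

\smallskip
Let $W:=X_*\times G$, which is a Stein open subset of $X\times G$. For $\Phi\in\OO(W)$ and the germ $b\in R_*$ of a family $\sigma$ at $z$, set $(Q\Phi)(b):=\int_{\sigma(z)}\Phi\,\omega$. By Step 1 of the proof of Proposition \ref{pro_bijection}, $Q:\OO(W)\to\OO(R_*)$ is a continuous operator satisfying \eqref{eq_system}. If $f\in\OO(X_*)$ and $\alpha\in\NN^N$, then
\begin{equation}\label{eq_monomial}
Q(f\otimes v^\alpha)=\rho^\alpha\int_{\gamma_0}f\,p^{-\alpha}\,p^*\omega_N.
\end{equation}
Indeed, this holds near the base point by the definition of $\sigma_0$, and $R_*$ is connected. The right hand side is holomorphic on $R$. Since $G$ is Runge, the functions $f\otimes v^\alpha$ span a dense subspace of $\OO(W)$. Therefore, by (S4), $Q$ is a continuous operator into $\OO(R)$.

Now take any $b\in R$ and let $z:=\rho(b)$. The functional $\Phi\mapsto(Q\Phi)(b)$ satisfies \eqref{eq_fibre}, so Lemma \ref{lem_fibre} represents it by a cycle in $F_z\cap W$. The projection of this cycle to $X$ is a cycle $\gamma\subset A_z$. Formula \eqref{eq_monomial} with $\alpha=0$ shows that $\gamma$ and $\gamma_0$ have the same periods on $\mathcal{A}^N(X_*)$. They are homologous in $X_*$ by Lemma \ref{lem_periods}, and so $z\in S$.

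\smallskip
\textsc{Step 3:} We derive both formulas.

\smallskip
Step 1 and Theorem \ref{th_main} give a morphism $\Omega\to R$, while Step 2 shows that $\rho$ is a morphism $R\to\Omega$. By uniqueness of morphisms they are inverse to each other. Theorem \ref{th_main} then says that $\Omega$ contains every domain in $\CC^N$ to which all the products extend. Thus $\Omega=D*G$.

Let $D$ be Runge, so that $X=D$. If $z\in S$, then clearly $A_z$ is essential. Conversely, let $\gamma\subset A_z$ be homologous to $\gamma_0$ in $\CC_*^N$. The two cycles give the same integral of $f\omega_N$ for each Laurent polynomial $f$. Laurent polynomials are dense in $\OO(D_*)$, by (S1) applied to the hypersurface $\lbrace w\zeta_1\cdots\zeta_N=1\rbrace$ of $D\times\CC$. By Lemma \ref{lem_periods} the cycles are homologous in $D_*$, so $z\in S$.
\end{proof}

\begin{RM}
Formula \eqref{eq_zajac} does not extend to all Runge domains $D$. Take $D=\lbrace|z_1z_2|<1\rbrace$ and $G=\DD^2$. Then $D^*=\lbrace0\rbrace$, so the right hand side of \eqref{eq_zajac} is $\CC^2$. On the other hand,
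$$A_z=\lbrace\zeta:|\zeta_1|>|z_1|,\ |\zeta_2|>|z_2|,\ |\zeta_1\zeta_2|<1\rbrace$$
is essential exactly when $z\in D$. Hence $D*G=D$.
\end{RM}

\section{Description of $\HN*G$ in every dimension}\label{sect_h}

For $n\geq1$ and $z\in\CC^n$ define $I_z:\CC_*^{n-1}\to\CC^n$ by
$$I_z(t_2,\ldots,t_n):=(1+t_2+\ldots+t_n)\Bigl(z_1,\frac{z_2}{t_2},\ldots,\frac{z_n}{t_n}\Bigr).$$

\begin{THE}\label{th_h}
If $N\geq2$ and $0\in G\subset\CC^N$ is a Runge domain, then
$$\HN*G=\CCO\lbrace z\in\CC^N:I_z^{-1}(G)\text{ is essential}\rbrace.$$
\end{THE}

For $N=2$ both the map $I_z$ and the theorem are due to Zaj\k{a}c \cite[Theorem 4.1]{zajac2}. His proof uses the fact that $I_z$ is a proper embedding when $z\in\CC_*^2$. For $N\geq3$ the map is neither injective nor proper, since it sends a whole hypersurface to the origin. Functions on $I_z^{-1}(G)$ then need not come from functions on $G$. We get around this by admitting poles along the coordinate hyperplanes, and we control the poles by means of the following multipliers.

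\begin{DEF}
For $k\in\ZZ$ and a polynomial $g(v)=\sum g_\alpha v^\alpha$ in any number of variables, put
$$(T_kg)(z):=\sum_{|\alpha|\geq k}\frac{(|\alpha|-k)!}{\alpha!}\,g_\alpha z^\alpha.$$
In $N$ variables we have $T_{1-N}g=(N-1)!\,\HN*g$. A linear operator on polynomials is called \emph{$(G,\Omega)$-continuous} if it is continuous from the topology of $\OO(G)$ to that of $\OO(\Omega)$.
\end{DEF}

\begin{LEM}\label{lem_all_k}
Let $N\geq2$ and let $G,\Omega\subset\CC^N$ be domains containing $0$. If $T_{1-N}$ is $(G,\Omega)$-continuous, then so is $T_k$ for every $k\in\NN$.
\end{LEM}

\begin{proof}
Put $m:=k+N-1$ and $E(x):=\bigl(x(x-1)\cdots(x-m+1)\bigr)^2$. For $j=1,\ldots,N$ we have
\begin{equation}\label{eq_ode}
E(\theta_j)\,T_kg=z_j^m\,T_{1-N}\Bigl(\frac{\partial^mg}{\partial v_j^m}\Bigr).
\end{equation}
Indeed, for $g=v^\alpha$ both sides vanish if $\alpha_j<m$, and otherwise both are equal to $E(\alpha_j)(|\alpha|-k)!\,z^\alpha/\alpha!$. By assumption, the right hand side of \eqref{eq_ode} is a $(G,\Omega)$-continuous operator of $g$.

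Let $w(g)$ be the vector with entries $\theta^\kappa T_kg$, where $\kappa\in\lbrace0,\ldots,2m-1\rbrace^N$. Since $E$ is monic of degree $2m$, equations \eqref{eq_ode} give the system
\begin{equation}\label{eq_pfaff}
dw(g)=\sum_{j=1}^N\bigl(C_jw(g)+b_j(g)\bigr)\frac{dz_j}{z_j}.
\end{equation}
Here the $C_j$ are constant matrices. Each entry of $b_j(g)$ is either zero or obtained by applying a monomial in $\theta_1,\ldots,\theta_N$ to the right hand side of \eqref{eq_ode}.

Let polynomials $g_\nu$ tend to $0$ in $\OO(G)$. Then $b_j(g_\nu)\to0$ locally uniformly on $\Omega$. The Cauchy estimates and the inequality $(|\alpha|-k)!/\alpha!\leq N^{|\alpha|}$ show that $w(g_\nu)\to0$ near the origin, in particular at some point $a\in\Omega_*$. All points of a given compact subset of the domain $\Omega_*$ can be reached from $a$ by paths of bounded length lying in one compact subset of $\Omega_*$. Gronwall's inequality, applied to \eqref{eq_pfaff} along these paths, gives $w(g_\nu)\to0$ locally uniformly on $\Omega_*$. By (S4), $T_kg_\nu\to0$ in $\OO(\Omega)$.
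\end{proof}

\begin{LEM}\label{lem_essential}
Let $n\geq1$ and $z\in\CC_*^n$, and let $0\in G'\subset\subset G\subset\CC^n$ be Runge open sets. Suppose that for each $k\in\NN$ the functional $g\mapsto(T_kg)(z)$ on polynomials is continuous in the topology of $\OO(G')$. Then $I_z^{-1}(G)$ is essential.
\end{LEM}

\begin{proof}
If $n=1$, then $T_0$ is the identity. Applying the continuity estimate to powers of a polynomial, we see that $z$ lies in the polynomial hull of a compact subset of $G'$. So $z\in G$, which is the assertion. From now on let $n\geq2$.

\smallskip
\textsc{Step 1:} We describe the hypersurface parametrized by $I_z$.

\smallskip
Let $V$ be the zero set of the polynomial
$$\chi(v):=v_1\cdots v_n\Bigl(1-\sum_{j=1}^n\frac{z_j}{v_j}\Bigr).$$
No $v_j$ divides $\chi$, so $V_*$ is dense in $V$. Having degree one in each variable, $\chi$ has no multiple factors. Hence it divides every holomorphic function which vanishes on $V$.

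The map $I_z$ is a biholomorphism of $\CC_*^{n-1}\setminus\lbrace1+t_2+\ldots+t_n=0\rbrace$ onto $V_*$, with inverse $t_j=z_jv_1/(z_1v_j)$. We identify these two manifolds. Then $\omega_{n-1}$ is a meromorphic form on $V$. Moreover, for $j=2,\ldots,n$, the field $t_j\,\partial/\partial t_j$ is the restriction to $V_*$ of
$$\xi_j:=\frac{z_j}{v_j}\sum_{l=1}^nv_l\frac{\partial}{\partial v_l}-v_j\frac{\partial}{\partial v_j}.$$

\smallskip
\textsc{Step 2:} Let $\mathcal{R}:=\lbrace v^{-\beta}g:\beta\in\NN^n,\ g\in\OO(G')\rbrace$. We construct a linear functional $\Lambda$ on $\mathcal{R}$ such that, for all $\psi\in\mathcal{R}$ and all $j$,
\begin{equation}\label{eq_Lambda}
\Lambda(1)=1,\qquad\Lambda(\chi\psi)=0,\qquad\Lambda(\xi_j\psi)=0.
\end{equation}

\smallskip
The function $1+t_2+\ldots+t_n$ has no zeros on the torus $\frac1n\TT^{n-1}$. So for a Laurent polynomial $\psi$ we may set
$$\Lambda(\psi):=\int_{\frac1n\TT^{n-1}}(\psi\circ I_z)\,\omega_{n-1}.$$
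By Step 1, \eqref{eq_Lambda} holds for such $\psi$.

Let $\alpha,\beta\in\NN^n$ and $|\alpha|\geq|\beta|$. By the multinomial theorem,
$$\Lambda(v^{\alpha-\beta})=\frac{(|\alpha|-|\beta|)!}{(\alpha-\beta)!}\,z^{\alpha-\beta}\quad\text{if }\alpha-\beta\in\NN^n,$$
and $\Lambda(v^{\alpha-\beta})=0$ otherwise. Consequently, for every polynomial $g$,
$$\Lambda(v^{-\beta}g)=z^{-\beta}\,T_{|\beta|}(v^\beta\partial^\beta g)(z)+\sum_{|\alpha|<|\beta|}g_\alpha\Lambda(v^{\alpha-\beta}).$$
For fixed $\beta$, both terms are continuous in $g$ for the topology of $\OO(G')$: the first by assumption, and the second because $0\in G'$. Hence $g\mapsto\Lambda(v^{-\beta}g)$ extends to a continuous functional $\Lambda_\beta$ on $\OO(G')$.

By density of polynomials, $\Lambda_{\beta+\beta'}(v^{\beta'}g)=\Lambda_\beta(g)$. So the formula $\Lambda(v^{-\beta}g):=\Lambda_\beta(g)$ defines a linear functional on $\mathcal{R}$. The relations \eqref{eq_Lambda} also pass to the limit. For the last one, note that $v_jv^\beta\xi_j(v^{-\beta}g)$ is obtained from $g$ by a differential operator with polynomial coefficients.

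\smallskip
\textsc{Step 3:} We show that $I_z^{-1}(G)$ is essential.

\smallskip
If it is not, then $\omega_{n-1}$ is exact on $I_z^{-1}(G)$, and thus on $V_*\cap G$. The polynomial hull $K$ of $\overline{G'}$ is a compact subset of $G$. By Lemma \ref{lem_grothendieck}, $\omega_{n-1}=d\eta$ for a form $\eta$ meromorphic near $K\cap V$. On $V_*$ write
$$\eta=\sum_{j=2}^n\psi_j\,\iota_{\xi_j}\omega_{n-1},\qquad\text{so that}\qquad\sum_{j=2}^n\xi_j\psi_j=1.$$
We have $dv_l=\sum_j(\xi_jv_l)\,dt_j/t_j$ on $V_*$, and the coefficients $\xi_jv_l$ are Laurent polynomials. Since $K$ is compact, there is therefore one $m\in\NN$ such that all the functions $(v_1\cdots v_n)^m\psi_j$ extend holomorphically to $V\cap G'$. By Cartan's extension theorem they extend further to $G'$. So we may assume that $\psi_j\in\mathcal{R}$.

The element $1-\sum\xi_j\psi_j$ of $\mathcal{R}$ vanishes on $V_*\cap G'$. By Step 1 it belongs to $\chi\mathcal{R}$. Now \eqref{eq_Lambda} gives $1=\Lambda(1)=0$, which is absurd.
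\end{proof}

\begin{proof}[Proof of Theorem \ref{th_h}]
The set $S:=\lbrace z:I_z^{-1}(G)\text{ is essential}\rbrace$ is open and contains $0$. Let $\Omega:=\CCO S$.

\smallskip
\textsc{Step 1:} We show that $\Omega\subset\HN*G$.

\smallskip
Let $a\in S$ and take a cycle $\gamma\subset I_a^{-1}(G)$ homologous to $\TT^{N-1}$ in $\CC_*^{N-1}$. For a polynomial $g$ the multinomial theorem gives
$$(T_0g)(z)=\int_\gamma(g\circ I_z)\,\omega_{N-1},\qquad z\in\CC^N.$$
For $z$ near $a$ the cycles $I_z\gamma$ stay in a compact subset of $G$. Hence $T_0$ is $(G,\Omega)$-continuous. So is
$$T_{1-N}=(\theta+1)\cdots(\theta+N-1)\,T_0,\qquad\text{where }\theta:=\theta_1+\ldots+\theta_N.$$
Approximating $g\in\OO(G)$ by polynomials, we get $\HN*g\in\OO_{0,\Omega}$.

\smallskip
\textsc{Step 2:} We show that $\HN*G\subset S$. As $\HN*G$ is connected, this will finish the proof.

\smallskip
Fix $z\in\HN*G$ with $z\neq0$, and a domain $\Omega'\subset\subset\HN*G$ containing $0$ and $z$. By the closed graph theorem there are a compact set $L\subset G$ and a constant $C$ such that $\|T_{1-N}g\|_{\Omega'}\leq C\|g\|_L$ for all polynomials $g$. We may take $L$ connected and containing $0$. Choose a Runge domain $G'$ with $L\subset G'\subset\subset G$. By Lemma \ref{lem_all_k}, each $T_k$, $k\in\NN$, is $(G',\Omega')$-continuous. So $g\mapsto(T_kg)(z)$ extends to a continuous functional $\ell_k$ on $\OO(G')$.

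In homogeneous coordinates $[t_1:\ldots:t_N]$ on $\CC_*^{N-1}=\CC_*^N/\CC_*$, the components of $I_z$ are $z_j(t_1+\ldots+t_N)/t_j$. Essential sets are preserved by automorphisms of $\CC_*^{N-1}$. We may therefore permute the coordinates of $\CC^N$ and assume that $z=(z',0)$, where $z'\in\CC_*^n$ and $1\leq n\leq N$. Identify $\CC^n$ with $\CC^n\times\lbrace0\rbrace$.

For $j>n$ the functional $\ell_k$ vanishes on $v_j\OO(G')$, because $z_j=0$. By (S1) it factors through a continuous functional on $\OO(G'\cap\CC^n)$, which on polynomials in $n$ variables is $g\mapsto(T_kg)(z')$. The open sets $G'\cap\CC^n$ and $G\cap\CC^n$ are Runge in $\CC^n$. So Lemma \ref{lem_essential} provides a cycle $\gamma'\subset I_{z'}^{-1}(G\cap\CC^n)$ with $\int_{\gamma'}\omega_{n-1}=1$.

Finally, $I_z$ extends continuously to $\CC_*^{n-1}\times\CC^{N-n}$, and $I_z(t',0)=(I_{z'}(t'),0)$. Hence for small $\epsilon>0$ the cycle $\gamma'\times\epsilon\TT^{N-n}$ lies in $I_z^{-1}(G)$. The integral of $\omega_{N-1}$ over it is $1$, so $z\in S$.
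\end{proof}

\end{document}
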